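\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\wild}{\lozenge}
\newcommand{\pillar}{\texttt{PILLAR}\xspace}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\blk}[1]{\Vert #1\Vert_L}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\col}{\mathsf{col}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\cost}{\mathsf{cost}}
\def\dd{\mathinner{.\,.}}

\title{Sharper Bounds for Pattern Matching\\ with Mismatches and Wildcards}
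\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding the fragments of a length-$n$ text that are within Hamming distance $k$ of a length-$m$ pattern with $D$ wildcards in $G$ groups. Bathie, Charalampopoulos, and Starikovskaya [ESA'24] solved it in $\cO(n+(D+k)(G+k)\cdot n/m)$ time, and Fischer, Jin, and Xu [SODA'25] in $\tO(n\sqrt k)$ time.

We give a randomised algorithm with runtime $\tO(n+(k\sqrt m+D\sqrt k)\cdot n/m)$. This is optimal for combinatorial algorithms, up to subpolynomial factors, under the Boolean matrix multiplication hypothesis. For $m=n/2$, $k=n^{1/2}$, and $D=n^{3/4}$, the runtime drops from $\tO(n^{5/4})$ to $\tO(n)$.

For $n\le 3m/2$, we also improve the bounds in the \pillar model, and we allow wildcards in both strings. The number of \pillar operations goes down from $\cO((D+k)(G+k))$ to a near-optimal $\tO(D+k)$, and the time to $\tO((D+k)(G^{1/3}+k))$. We further show that the occurrences form $\cO(D+k(G+k))$ arithmetic progressions with a common difference, and that this is tight in all three parameters. As a by-product, we solve $k$-Mismatch Constellation on sets of size $\Theta(N)$ in $\tO(N\sqrt k)$ time, which closes a gap left by Fischer, Jin, and Xu.
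\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a pattern of length $m$ and $T$ a text of length $n$. When the data are noisy, one asks for the \emph{$k$-mismatch occurrences} of $P$, the length-$m$ fragments of $T$ at Hamming distance at most $k$ from $P$. They can be found in $\tO(n\sqrt m)$ time~\cite{Abr}, in $\tO(n\sqrt k)$ time~\cite{ALP}, and in $\tO(n+kn/\sqrt m)$ time~\cite{GU,CJVX}.\footnote{The notation $\tO(\cdot)$ hides factors polylogarithmic in $n$.} Gawrychowski and Uzna\'nski~\cite{GU} showed that combinatorial algorithms cannot beat the last bound by a polynomial factor under the Boolean matrix multiplication (BMM) hypothesis. Whether other algorithms can is open; see~\cite{Koc} for a recent account.

When the unreliable positions are known, they can be replaced by \emph{wildcards} $\wild$, which match every character. A string without wildcards is \emph{solid}. Exact matching with wildcards takes $\cO(n\log m)$ time~\cite{CH,CC}. We consider mismatches and wildcards together. We write $D$ for the number of wildcards and $G$ for the number of \emph{groups}, that is, maximal runs of wildcards. Table~\ref{tab} lists the best previous bounds.

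\begin{table}[t]
\caption{Pattern matching with $k$ mismatches and wildcards in the word RAM model.}\label{tab}
\centering\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
Time complexity & $\wild$ in & Reference\\\hline
$\tO(nk)$ & $P$ and $T$ & \cite{CEPR}\\
$\tO(n\sqrt k+n\sqrt[3]{Gk})$ & $P$ & \cite{NR}\\
$\tO(n+(D+k)\sqrt m\cdot n/m)$ & $P$ & \cite{GU} with threshold $D+k$\\
$\cO(n+(D+k)(G+k)\cdot n/m)$ & $P$ & \cite{BCS}\\
$\tO(n\sqrt k)$ & $P$ & \cite{FJX}\\\hline
$\cO(n)+\tO((D+k)(G^{1/3}+k)\cdot n/m)$ & $P$ & Theorem~\ref{thm:pillar}\\
$\tO(n+(k\sqrt m+D\sqrt k)\cdot n/m)$ & $P$ & Theorem~\ref{thm:standard}
\end{tabular}
\end{table}

\paragraph{The \pillar model.}
In this model, due to Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW}, strings are accessed only through a few primitives, such as longest common prefix queries. One algorithm then serves explicit, compressed, and dynamic strings. For a solid text of length $n\le 3m/2$, Bathie, Charalampopoulos, and Starikovskaya~\cite{BCS} compute the occurrences with $\cO((D+k)(G+k))$ \pillar operations and $\tO((D+k)(G+k))$ time. They show that $\cO((D+k)(G+k))$ arithmetic progressions suffice to describe the output, and that $\Omega((D+k)(k+1))$ may be needed when $G$ is unrestricted. For $k=0$ and $G=D$, these bounds are $\cO(D^2)$ and $\Omega(D)$.

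\paragraph{Our results.}
Our first theorem improves all three upper bounds of~\cite{BCS} and does not need the text to be solid.

\begin{theorem}\label{thm:pillar}
Let $P$ and $T$ have lengths $m$ and $n\le 3m/2$ and together contain $D$ wildcards in $G$ groups. Let $k\in[0\dd m]$ with $D+k\ge1$. The $k$-mismatch occurrences of $P$ in $T$ form $\cO(D+k(G+k))$ arithmetic progressions with a common difference. Such a representation can be computed, with high probability, using $\tO(D+k)$ \pillar operations and $\tO((D+k)(G^{1/3}+k))$ additional time.
\end{theorem}

The number of progressions is optimal, and so is the number of operations up to polylogarithmic factors (Theorem~\ref{thm:lb}). Even for solid strings, the best bound we know of on the number of operations was $\cO(k^2)$~\cite{CKW}. In the word RAM model, Theorem~\ref{thm:pillar} gives exact matching in $\cO(n)$ time for patterns with up to $m^{3/4-\varepsilon}$ arbitrarily placed wildcards, compared with $\cO(\sqrt m)$ in~\cite{BCS}. Other settings are listed in Appendix~\ref{app:settings}.

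For explicitly given strings, we determine the cost of wildcards in the pattern.

\begin{theorem}\label{thm:standard}
Given a pattern of length $m$ with $D$ wildcards, a solid text of length $n$, and $k\in[1\dd m]$, all $k$-mismatch occurrences can be found with high probability in time
\[\tO\big(n+(k\sqrt m+D\sqrt k)\cdot n/m\big).\]
\end{theorem}

This is the bound of~\cite{GU} for $D=0$ and that of Fischer, Jin, and Xu~\cite{FJX} for $D=\Theta(m)$. Up to polylogarithmic factors it is never worse than any row of Table~\ref{tab}, and it shows that $\sqrt{mk}$ wildcards come for free. Each term is necessary for combinatorial algorithms under the BMM hypothesis, even if $G=1$ (Section~\ref{sec:lb}).

The main lemma behind Theorem~\ref{thm:standard} also applies to the \emph{$k$-Mismatch Constellation} problem.

\begin{corollary}\label{cor:const}
Given $A,B\subseteq[0\dd n)$ and an integer $1\le k\le 0.3|B|$, all integers $c$ with $|(B+c)\setminus A|\le k$ can be found with high probability in $\tO(|A|\cdot(k|A|/|B|)^{1/2})$ time.
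\end{corollary}

In~\cite{FJX}, the exponent is $2/3$ instead of $1/2$. For sets of size $\Theta(N)$, that paper proves a combinatorial lower bound of $\sqrt k\,N^{1-o(1)}$ under the BMM hypothesis and asks to close the gap. Corollary~\ref{cor:const} does so.

Three limitations remain. Our algorithms are Monte Carlo, while that of~\cite{BCS} is deterministic and has fewer logarithmic factors. Theorem~\ref{thm:standard} needs a solid text. Finally, we prove that the \emph{time} bound of Theorem~\ref{thm:pillar} is near-optimal only when $G=\Theta(D)$ and $k\ge D^{1/3}$. Section~\ref{sec:lb} describes an obstacle to removing the term $DG^{1/3}$.

\paragraph{Technical overview.}
Suppose first that $P$ and $T$ consist mostly of zeros. Every mismatch then involves one of the few non-zero positions, and a non-zero letter can only be equal to another non-zero letter. Our main structural lemma shows that \emph{all} strings behave similarly at their approximate occurrences. We find a few nested sets of $\tO(D+k)$ positions, which we call a \emph{ladder}, that play the role of the non-zero positions.

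To build a ladder, we write every occurrence as a short integer combination of a few fixed occurrences, a \emph{basis}. A long random combination $u$ of differences of basis elements is still an approximate period of $P$. Moreover, its distribution hardly changes when we add the difference of two occurrences. The ladder consists of level sets of the probability that a letter changes under a shift by $u$. Bases are a variant of the maximal dissociated sets of additive combinatorics, and the averaging is the usual F\o lner argument. Clifford, Kociumaka, and Porat~\cite{CKP} also describe all occurrences through logarithmically many, by means of greatest common divisors.

A ladder reduces our task to counting problems on small sets of integers. For Theorem~\ref{thm:standard}, we follow~\cite{FJX} in separating the positions that usually match from the $\cO(k)$ others. For the latter, \cite{FJX} uses a covering by translates that originates in 3SUM algorithms for sets of small doubling~\cite{ABF,JX}. We show that the covering works even if only \emph{most} sums fall into a small set. This avoids the loss caused by first deriving a doubling bound.

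For Theorem~\ref{thm:pillar}, we cannot afford to verify candidate occurrences one by one. We verify a few random ones and build ladders from them, including from those that fail. These ladders let us accept or reject many other candidates by sampling. The last difficulty is that text positions enter and leave the window as the pattern slides. We handle it by extending an argument of Bringmann and Nakos~\cite{BN} on prefix-restricted sumsets, which is the source of the exponent $1/3$.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prel} collects known tools and constructs ladders. Theorem~\ref{thm:standard} and Corollary~\ref{cor:const} are proved in Section~\ref{sec:standard}, and Theorem~\ref{thm:pillar} in Section~\ref{sec:pillar}. The lower bounds are in Section~\ref{sec:lb}.

\section{Preliminaries}\label{sec:prel}

Strings are indexed from $0$, and letters are integers of size $n^{\cO(1)}$. The symbol $n$ always denotes the length of the original text, even when $T$ is replaced by a fragment. ``With high probability'' (w.h.p.) means with probability $1-n^{-\kappa}$ for any desired constant $\kappa$. All our algorithmic statements hold w.h.p. A procedure with a bound on its expected time is restarted whenever it exceeds twice that bound. We assume $m\ge2$ and set
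\[K:=k+1,\qquad d:=D+K,\qquad \gamma:=G+K,\qquad r:=\ceil{10\log_2 n}.\]

A \emph{shift} is an element of $[0\dd s]$, where $s:=|T|-m$. Let $W_P$ and $W_T$ be the sets of wildcard positions of $P$ and $T$. \emph{The relations $=$ and $\ne$ treat $\wild$ as an ordinary letter.} A \emph{mismatch} is a pair of aligned letters that are solid and different. We write $h(c)$ for the number of mismatches at shift $c$, and put
\[E(c):=\{x\in[0\dd m):P[x]\ne T[x+c]\}.\]
Thus $c$ is a $k$-mismatch occurrence if $h(c)\le k$, and $|E(c)|\le h(c)+D$.

For sets of integers, $A+B$ and $A-B$ are the sets of pairwise sums and differences, and $jA$ is the sum of $j$ copies of $A$. An \emph{$L$-block} is an interval $[iL\dd(i+1)L)$, and $\blk{A}$ is the number of $L$-blocks that meet $A$. Translating or reflecting $A$ changes $\blk A$ by a factor of at most~$2$.

\paragraph{The \pillar model.}
The operations are: extracting a fragment, reading a letter or a length, computing the longest common prefix or suffix of two fragments, and finding the exact occurrences of a fragment in another one that is less than twice as long. They treat $\wild$ as an ordinary letter. As in~\cite{BCS}, the endpoints of the groups of wildcards are given. \emph{\pillar time} counts both operations and ordinary steps. For explicit strings, each operation takes $\cO(1)$ time after linear preprocessing~\cite{CKW}.

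The $L$-blocks in which two aligned fragments differ can be listed in $\cO(1)$ \pillar time each: find the next difference with a prefix query and jump to the end of its block. We use two results from~\cite{CKW}, in which $\wild$ is again an ordinary letter.

\begin{fact}[{\cite[Lemmas 3.6 and 4.4]{CKW}}]\label{fact:analyze}
Given $P$ and an integer $1\le e\le m/128$, we can find one of the following in $\cO(e)$ \pillar time:
\begin{enumerate}[(a),nosep]
\item $2e$ disjoint fragments of $P$, each of length $\floor{m/(8e)}$ and with smallest period greater than $m/(128e)$;
\item disjoint fragments $R$ of $P$ of total length at least $3m/8$, each with $|R|\ge m/(8e)$ and with a primitive string $Q_R$ of length at most $m/(128e)$ such that $R$ differs from $Q_R^\infty$ in exactly $\ceil{8e|R|/m}$ positions;
\item a primitive string $Q$ of length at most $m/(128e)$ such that $P$ differs from $Q^\infty$ in fewer than $8e$ positions.
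\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemma 4.6]{CKW}}]\label{fact:relevant}
Let $R$ differ from $Q^\infty$ in at most $e\ge 1$ positions, where $Q$ is primitive and $|Q|\le|R|/(8e)$. Given a text of length at most $3|R|/2$, we can find in $\cO(e)$ \pillar time a fragment $T'$ of it that differs from $Q^\infty$ in at most $3e$ positions and has the following property. Every length-$|R|$ fragment of the text that differs from $R$ in at most $e/2$ positions lies in $T'$, at an offset divisible by $|Q|$. The positions where $R$ and $T'$ differ from $Q^\infty$ can be listed within the same time.
\end{fact}

\paragraph{Tools for sets of integers.}
All integers below have absolute value $n^{\cO(1)}$. An \emph{$N$-prime} is a uniformly random prime in $[\kappa N\log n\dd2\kappa N\log n]$, for a large constant $\kappa$. By the prime number theorem, it divides a fixed non-zero integer with probability at most $1/(10N)$. The next fact follows by enumerating $V\times A$.

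\begin{fact}\label{fact:vote}
If $|V|=2K$, then at most $2|A|$ translates of $V$ have $K$ or more elements in $A$. They can be found in $\tO(K|A|)$ time.
\end{fact}

We also need partial convolutions; a short proof is given in Appendix~\ref{app:partial}.

\begin{fact}[{\cite{Fis}}]\label{fact:partial}
Given non-empty sets $X$ and $C$ and a search tree storing $Y$, the values $|(X+c)\cap Y|$ for all $c\in C$ can be computed in $\tO(|X+C|)$ time.
\end{fact}

\paragraph{Bases.}
An instance is \emph{narrow} if $s\le m/(1000r^3)$. Splitting the range of shifts turns any instance into $\tO(n/m)$ narrow ones.

\begin{definition}
A \emph{basis} is a non-empty set $B$ of at most $r^2$ shifts. Its \emph{span} is
\[\spn B:=(B+r(B-B))\cap[\min B\dd\max B].\]
\end{definition}

For example, an arithmetic progression of shifts $c_0,c_0+q,\dots$ lies in the span of its two endpoints and its terms of the form $c_0+2^jq$. We call this its \emph{binary basis}.

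\begin{lemma}\label{lem:relation}
Every set of $r$ shifts has a subset $A$ with $|A|\ge4$ such that each $c\in A$ belongs to $B+r(B-B)$ for $B=A\setminus\{c\}$.
\end{lemma}
\begin{proof}
As $2^r>(r+1)(rn+1)$, two different subsets have the same size and the same sum. After removing their common elements, both have the same size $j\ge2$. Let $A$ be their union. The equality of the sums expresses any element of $A$ as another element plus $j-1$ differences of other elements. Finally, $0\in B-B$.
\end{proof}

For $0\le\delta\le m$, let $F(\delta):=\{x\in[0\dd m-\delta):P[x]\ne P[x+\delta]\}$.

\begin{lemma}\label{lem:period}
If $\delta\le m$ is a sum of $j$ non-negative elements of $B-B$, then $F(\delta)$ is covered by $2j$ translates of sets $E(b)$ with $b\in B$.
\end{lemma}
\begin{proof}
Let $b\ge b'$. Comparing both $P[x]$ and $P[x+b-b']$ with $T[x+b]$ shows that $F(b-b')\subseteq E(b)\cup(E(b')-b+b')$. Now use $F(\delta+\delta')\subseteq F(\delta)\cup(F(\delta')-\delta)$ repeatedly.
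\end{proof}

\paragraph{Ladders.}
The \emph{halves} of $P$ are the intervals $[0\dd\ceil{m/2})$ and $[\ceil{m/2}\dd m)$.

\begin{definition}
Let $I$ be a half and $C$ a set of shifts. A \emph{ladder} for $I$ and $C$ consists of sets $X_0\subseteq\dots\subseteq X_3\subseteq I$ and $Y_0\subseteq\dots\subseteq Y_3\subseteq[0\dd|T|)$ such that, for all $x\in I$, $c\in C$, and $y=x+c$:
\begin{enumerate}[label=(L\arabic*),nosep]
\item if $P[x]\ne T[y]$, then $x\in X_0$ or $y\in Y_0$;
\item if $P[x]=T[y]$ and $j<3$, then $x\in X_j$ implies $y\in Y_{j+1}$, and $y\in Y_j$ implies $x\in X_{j+1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ladder}
Consider a narrow instance, a half $I$, and a basis $B$. Let $M_L:=1+\max_{b\in B}\blk{E(b)}$. There is a ladder for $I$ and $\spn B$ with $\blk{X_3}+\blk{Y_3}=\tO(M_L)$ for every $L\ge1$, and it can be computed in $\tO(M_1)$ \pillar time. Moreover, given $L$, we can find in $\tO(M_L)$ \pillar time a family of $\tO(M_L)$ $L$-blocks of $P$ and $T$ that covers the sets $X_3$ and $Y_3$ of such a ladder.
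\end{lemma}
\begin{proof}
Reversing both strings maps each shift $c$ to $s-c$ and respects spans. We may thus assume that $I=[0\dd|I|)$. Let $b_0:=\min B$ and
\[u:=\sum_{b\in B}i_b\,(b-b_0),\]
where the $i_b$ are independent and uniform in $[0\dd300r)$. Narrowness gives $s+u\le m/3$. For $x\in I$ and $y\in[b_0\dd b_0+|I|+s)$, we can therefore define
\[\varphi(x):=\Pr\big[P[x+u]\ne P[x]\big],\qquad \psi(y):=\Pr\big[P[y-b_0+u]\ne T[y]\big].\]

Let $c\in\spn B$ and $y=x+c$. We have $c-b_0=\sum_b\varepsilon_b(b-b_0)$ for integers $\varepsilon_b$ with $\sum_b|\varepsilon_b|\le3r$. The total variation distance between $i_b$ and $i_b+\varepsilon_b$ is at most $|\varepsilon_b|/(300r)$. The distance between $u$ and $u+c-b_0$ is thus at most $0.01$. It follows that $\psi(y)$ is within $0.01$ of $\Pr[P[x+u]\ne T[y]]$. This probability equals $\varphi(x)$ if $P[x]=T[y]$, and is at least $1-\varphi(x)$ otherwise.

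Draw $\cO(\log n)$ independent copies $u_1,u_2,\dots$ of $u$, and let $\hat\varphi$ and $\hat\psi$ be the resulting empirical probabilities. By Hoeffding's inequality, w.h.p.\ all of them are within $0.01$ of the true values. Then $|\hat\varphi(x)-\hat\psi(y)|\le0.03$ if $P[x]=T[y]$, and $\hat\varphi(x)+\hat\psi(y)\ge0.97$ otherwise. Hence the sets
\[X_j:=\{x:\hat\varphi(x)\ge0.4-0.1j\},\qquad Y_j:=\{y:\hat\psi(y)\ge0.4-0.1j\}\]
form a ladder.

The support of $\hat\varphi$ lies in $\bigcup_iF(u_i)$, and that of $\hat\psi$ lies in $b_0+(E(b_0)\cup\bigcup_iF(u_i))$. By Lemma~\ref{lem:period}, $\blk{F(u_i)}=\cO(r^3M_L)$. We list the $L$-blocks meeting $F(u_i)$ and $E(b_0)$ with prefix queries, which gives the required family. To compute the ladder itself, we do so for $L=1$ and evaluate $\hat\varphi$ and $\hat\psi$ at the listed positions.
\end{proof}

A ladder determines the distances. Call $x$ \emph{covered} at shift $c$ if $x+c\in Y_2\cup W_T$ and $T[x+c]\in\{P[x],\wild\}$. For every shift $c$, define
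\begin{align*}
f(c)&:=|\{x\in X_1\setminus W_P: x\text{ is not covered at }c\}|,\\
g(c)&:=|\{y\in Y_0\setminus W_T: y-c\in I\setminus(X_1\cup W_P)\}|.
\end{align*}

\begin{lemma}\label{lem:formula}
For a ladder for $I$ and $C$, and for $c\in C$, the number of mismatches at shift $c$ whose pattern position lies in $I$ is $f(c)+g(c)$.
\end{lemma}
\begin{proof}
Let $x\in I$ and $y=x+c$. If $P[x]$ or $T[y]$ is a wildcard, neither term counts this pair. Suppose both are solid. If $x\in X_1$, then (L2) shows that $x$ is covered exactly when $P[x]=T[y]$. If $x\notin X_1$, then (L1) and (L2) show that $y\in Y_0$ exactly when $P[x]\ne T[y]$.
\end{proof}

\section{Pattern Matching in the Standard Setting}\label{sec:standard}

\subsection{Counting Matches Between Coloured Sets}

Let $X$ and $Y$ be sets of integers, each equipped with a colouring $\col$. We say that $x\in X$ is \emph{matched} at $c$ if $x+c$ is an element of $Y$ with the same colour as $x$.

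\begin{lemma}\label{lem:count}
Suppose we are given coloured sets $X,Y$, non-empty sets $C,S,Z$, and an integer $1\le k\le|S|$ such that, for every $c\in C$,
\begin{enumerate}[(i),nosep]
\item all but at most $k$ elements of $X$ are matched at $c$, and
\item $\sigma-c\in Z$ holds for at least $0.6|S|$ elements $\sigma\in S$.
\end{enumerate}
Let $\lambda:=\sqrt{k|Y|/|S|}$. We can compute the number of matched elements for all $c\in C$ in $\tO(|Y|+(1+\lambda)|Z|)$ time.
\end{lemma}
\begin{proof}
By (ii) and double counting, $|S|,|C|\le 2|Z|$. By (i), $|X|\le|Y|+k$. For $X'\subseteq X$, put
\[X'\oplus C:=\{(x+c,\col(x)):x\in X',\,c\in C\}.\]
Fact~\ref{fact:partial}, applied to each colour, counts the matches of $X'$ in $\tO(|X'\oplus C|)$ time. We split $X$ into three parts. For two of them this set is small, and for the third we list all matches.

\emph{Reliable elements.} By sampling $\cO(\log n)$ elements of $C$, we split $X$ into $X_{\rm rel}$ and $U$ so that each element of $X_{\rm rel}$ is matched for at least half of $C$, and each element of $U$ for at most three quarters of $C$. By (i), $|U|\le4k$ and
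\begin{equation}\label{eq:one}
|X_{\rm rel}\oplus C|\le|Y|+k|C|.
\end{equation}
For a second bound, fix for each $(v,a)\in X_{\rm rel}\oplus C$ one pair $(x,c)$ that produces it. Consider the pairs $(c',\sigma)\in C\times S$ such that $x$ is matched at $c'$ and both $\sigma-c'$ and $\sigma-c$ lie in $Z$. There are at least $(|C|/2)(|S|/5)$ of them. Each gives a triple
\[(y,z',z):=(x+c',\ \sigma-c',\ \sigma-c)\in Y\times Z\times Z.\]
The triple determines $v=y+z'-z$ and $a=\col(y)$, hence $(x,c)$, and hence $(c',\sigma)$. Therefore
\begin{equation}\label{eq:two}
|X_{\rm rel}\oplus C|\le\frac{10|Y||Z|^2}{|C||S|}.
\end{equation}
The product of $k|C|$ and the right-hand side of~\eqref{eq:two} is $10\lambda^2|Z|^2$. So \eqref{eq:one} and~\eqref{eq:two} give $|X_{\rm rel}\oplus C|\le|Y|+4\lambda|Z|$.

\emph{Splitting $U$.} Let $\theta:=k/\lambda$. For an integer $t$ and a colour $a$, let $\load(t,a)$ be the number of $x\in U$ of colour $a$ with $t-x\in S$. The loads sum to $|U||S|$. We split $U$ into $U_{\rm heavy}$ and $U_{\rm light}$ so that, for each $x\in U$, at least $0.45|S|$ elements $\sigma\in S$ satisfy
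\[\load(x+\sigma,\col(x))\ge\theta\ \text{ if }x\in U_{\rm heavy},\qquad \load(x+\sigma,\col(x))\le4\theta\ \text{ if }x\in U_{\rm light}.\]
If $\theta\le1$, we take $U_{\rm heavy}=U$. Otherwise, for each $x$ we sample $\cO(\log n)$ elements $\sigma$ and estimate each load by sampling $U$ at rate $\min\{1,\Theta(\log n)/\theta\}$. We declare $x$ heavy if at least half of the estimates are at least $2\theta$. Chernoff bounds give the required property. The time is $\tO(k+k^2/\theta)=\tO((1+\lambda)|Z|)$.

Call $\sigma$ \emph{useful} for $(x,c)\in U\times C$ if it satisfies the displayed condition for $x$ and also $\sigma-c\in Z$. By (ii), every pair has at least $|S|/20$ useful elements.

\emph{Heavy elements.} The set $H:=\{(t,a):\load(t,a)\ge\theta\}$ has at most $4k|S|/\theta=4\lambda|S|$ elements. Fix a pair $(x,c)$ for each $(v,a)\in U_{\rm heavy}\oplus C$. Each useful $\sigma$ gives an element $((x+\sigma,a),\sigma-c)$ of $H\times Z$, which determines $(v,a)$ and then $\sigma$. Thus
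\[|U_{\rm heavy}\oplus C|\le20|H||Z|/|S|\le80\lambda|Z|.\]

\emph{Light elements.} Here we may assume $\theta>1$. In one round, we pick an $|S|$-prime $p$ and a uniformly random residue $\tau$ modulo $p$. After bucketing $S$ and $Z$ by residue, we do the following.
\begin{itemize}[nosep]
\item For each $(x,\sigma)\in U\times S$ with $x+\sigma\equiv\tau$, store $x$ under the key $(x+\sigma,\col(x))$.
\item For each $(y,z)\in Y\times Z$ with $y+z\equiv\tau$, store $y$ under the key $(y+z,\col(y))$.
\item For each key that holds at most $4\theta$ elements of $U$, report all pairs $(x,y)$ stored under it.
\end{itemize}
The expected time of a round is $\tO(|Y|+|Z|+|U||S|/|S|+\theta|Y||Z|/|S|)$, and $\theta|Y|/|S|=\lambda$.

Let $x\in U_{\rm light}$ be matched at $c\in C$, and let $y=x+c$. Suppose that a useful $\sigma$ satisfies $x+\sigma\equiv\tau$. As $x+\sigma=y+(\sigma-c)$, the elements $x$ and $y$ share a key. The number of elements of $U$ under this key is its load, so $(x,y)$ is reported. Each element of $S$ is alone in its residue class with probability at least $0.9$. The useful elements thus occupy $\Omega(|S|)$ classes in expectation, and $(x,y)$ is reported with probability $\Omega(1/\log n)$. After $\cO(\log^2n)$ rounds, w.h.p.\ all such pairs have been reported. We remove duplicates, keep the pairs with $x\in U_{\rm light}$, and count them by the value of $y-x$.
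\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
We may assume $|B|\le2|A|$, as otherwise there is no solution. W.h.p., every solution lies in $A-b$ for one of $\cO(\log n)$ random elements $b\in B$. We filter these candidates by hashing, as in~\cite{CS}. For an $|A|$-prime $p$, one cyclic convolution gives, for all candidates $c$, the number of $b\in B$ such that $b+c$ is not congruent to any element of $A$. This number never exceeds $|(B+c)\setminus A|$. By Markov's inequality, it is at least three quarters of that value with probability at least $0.6$. We keep the candidates whose count is at most $k$ for each of $\cO(\log n)$ primes. No solution is lost, and w.h.p.\ each survivor has $|(B+c)\setminus A|\le4k/3\le0.4|B|$. Now apply Lemma~\ref{lem:count} with one colour, $X=B$, $Y=A$, $S=-B$, $Z=-A$, and threshold $\floor{4k/3}$.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
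It suffices to solve a narrow instance in $\tO(m+k\sqrt m+d\sqrt k)$ time, because $k^{3/2}\le k\sqrt m$.

\emph{Candidates.} We use Karloff's random projections~\cite{Kar}. Map the solid letters to independent random bits. Two convolutions count the remaining mismatches at every shift $c$. The count lies in $[0\dd h(c)]$ and has mean $h(c)/2$, so $\cO(\log n)$ repetitions estimate $h(c)$ within a factor $1\pm1/4$. This gives a set $C$ that contains all $k$-mismatch occurrences and satisfies $h(c)\le2k$ for all $c\in C$. We may assume that $C\neq\emptyset$.

\emph{Basis.} Start with $B=\{\min C,\max C\}$. While $C\not\subseteq\spn B$, add an element of $C\setminus\spn B$ to $B$. Each span is computed with $\cO(r)$ convolutions of length $\cO(m)$. The size of $B$ never reaches $r$. If it did, the most recently added element of the set $A$ from Lemma~\ref{lem:relation} would have been in the span when it was added.

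\emph{Distances.} Every $b\in B$ has $|E(b)|\le D+2k$. For each half $I$, Lemma~\ref{lem:ladder} thus gives a ladder for $I$ and $C$ with $\tO(d)$ elements. By Lemma~\ref{lem:formula}, it remains to compute $f$ and $g$ on $C$. The function $g$ is a single convolution.

For $f$, let $X:=X_1\setminus W_P$, $Z:=X_3\cup W_P$, and $Y(c):=Y_2\cap(I+c)$. Colour each position by its letter. As $T$ is solid, $f(c)\le 2k$ is the number of elements of $X$ that are not matched at $c$ to an element of $Y(c)$. By (L2), all but at most $2k$ elements $y\in Y(c)$ satisfy $y-c\in Z$.

The position $\max I$ lies in every interval $I+c$, since $s<|I|$. Cut each $Y(c)$ at this position. The left parts form a chain under inclusion, and so do the right parts. Partition $C$ into $\cO(\log^2n)$ classes so that, within a class, the sizes of the left parts agree up to a factor of $2$, and likewise for the right parts. For one class, let $S:=\bigcap_cY(c)$ and $Y:=\bigcup_cY(c)$. Then $|Y|\le2|S|$.

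If $|S|\ge5k$, Lemma~\ref{lem:count} applies with threshold $2k$ and takes $\tO(d\sqrt k)$ time. Otherwise $|Y|<10k$ and $|X|<12k$, and we count the matches as in~\cite{Abr}. Each of the $\cO(k/\sqrt m)$ colours with more than $\sqrt m$ elements in $X$ is handled by one convolution. For the other colours, we enumerate the $\cO(k\sqrt m)$ pairs of equal colour in $X\times Y$.
\end{proof}

\section{Pattern Matching in the \pillar Model}\label{sec:pillar}

From now on, both strings may contain wildcards. We first find bases whose spans contain all occurrences, and then evaluate $f$ and $g$ using only the ladders and the letters at their positions.

\subsection{Computing Bases}

In this subsection, $\wild$ is an ordinary letter. The first lemma is a sampling version of the marking arguments of~\cite{CKW}.

\begin{lemma}\label{lem:sample}
Suppose that Fact~\ref{fact:analyze} returns (a) or (b). For any text of length at most $3m/2$, we can compute in $\tO(e)$ \pillar time a random set of $\cO(e)$ shifts that contains each $c$ with $|E(c)|\le e$ with probability at least $1/6$. In particular, there are $\cO(e)$ such shifts $c$.
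\end{lemma}
\begin{proof}
Fix $c$ with $|E(c)|\le e$. In case (a), a random one of the $2e$ fragments avoids $E(c)$ with probability at least $1/2$. By the bound on its period, it has $\cO(e)$ exact occurrences in the text. We find them with $\cO(e)$ operations and return the corresponding shifts.

In case (b), pick $R$ with probability proportional to $|R|$. Let $e_R:=\ceil{8e|R|/m}\le16e|R|/m$, so that $|Q_R|\le|R|/(8e_R)$. The fragments that contain more than $4e|R|/m$ elements of $E(c)$ have total length at most $m/4$. So, with probability at least $1/3$, the chosen fragment contains at most $e_R/2$ of them. Pick a random position $x$ among the $e_R$ positions where $R$ differs from $Q_R^\infty$. Given the previous event, $x$ avoids $E(c)$ with probability at least $1/2$.

Cover the text with $\cO(m/|R|)$ fragments of length at most $3|R|/2$, so that each length-$|R|$ fragment lies in one of them, and apply Fact~\ref{fact:relevant} to each. If both events hold, then $c$ aligns $x$ with a position where one of the resulting fragments $T'$ differs from $Q_R^\infty$. We return the $\cO(e_Rm/|R|)=\cO(e)$ shifts with this property.
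\end{proof}

\begin{lemma}\label{lem:bases}
Given a narrow instance and an integer $e\ge1$, we can compute in $\tO(e)$ \pillar time $\tO(1)$ pairs $(B,C)$ such that:
\begin{itemize}[nosep]
\item $B$ is a basis and $|E(b)|=\tO(e)$ for all $b\in B$;
\item $C\subseteq\spn B$, and $C$ is an arithmetic progression or an explicit list of $\tO(e)$ shifts;
\item every shift $c$ with $|E(c)|\le e$ lies in one of the sets $C$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M:=16e$ and $e':=12rM$. If $e'>m/128$, we return $[0\dd s]$ with its binary basis. Otherwise, we apply Fact~\ref{fact:analyze} with parameter $e'$. In case (c), we apply Fact~\ref{fact:relevant} with parameter $8e'$. The shifts that place $P$ inside $T'$ at an offset divisible by $|Q|$ form a progression, and each of them has $|E(c)|\le32e'$. We return this progression, if it is non-empty, with its binary basis.

In cases (a) and (b), $\cO(\log n)$ calls to Lemma~\ref{lem:sample} give a set $\mathcal C$ of $\tO(e)$ candidates that includes every $c$ with $|E(c)|\le e$. Define the \emph{rank} of a shift $c$ as the largest power of two $L$ with $\blk{E(c)}>M$, or as $0$ if $|E(c)|\le M$. There are at most $r$ possible ranks. A shift of rank $L>0$ has $\blk{E(c)}\le2M$. The rank of a given shift can be found in $\tO(e)$ \pillar time, by listing at most $M+1$ blocks for each $L$.

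We empty $\mathcal C$ in phases. In a phase, we draw $r^2-1$ elements of $\mathcal C$ independently and uniformly. Let $B_L$ be the set of drawn shifts of rank $L$. We process each non-empty $B_L$ as follows.

\emph{Rank $0$: accepting.} We output the pair $(B_0,\mathcal C\cap\spn{B_0})$ and remove $\spn{B_0}$ from $\mathcal C$. For this to be fast, the span must be small. Let $b_0:=\min B_0$, $b_1:=\max B_0$, and $w:=(2r+1)(b_1-b_0)\le m/2$. The set $B_0+r(B_0-B_0)$ is a translate of
\[\Delta:=(r+1)(B_0-b_0)+r(b_1-B_0)\subseteq[0\dd w].\]
For $\delta\in\Delta$, both $\delta$ and $w-\delta$ are sums of $2r+1$ non-negative elements of $B_0-B_0$. Place $P$ at shift $\delta$ in the auxiliary text $P\cdot P[m-w\dd m)$. Then $P[x]$ is aligned with $P[x+\delta]$ if $x<m-\delta$, and with $P[x-(w-\delta)]$ otherwise. By Lemma~\ref{lem:period}, the number of differences is at most
\[|F(\delta)|+|F(w-\delta)|\le4(2r+1)M\le e'.\]
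Lemma~\ref{lem:sample} now gives $|\Delta|=\cO(e')$. Every summand of $\Delta$ contains $0$, so all partial sumsets lie in $\Delta$. We can thus build $\Delta$ one summand at a time in $\tO(e)$ time.

\emph{Rank $L>0$: rejecting.} We apply the last part of Lemma~\ref{lem:ladder} to $B_L$ and both halves. This gives a set of $\tO(e)$ $L$-blocks of $P$ and $T$. Call such a block \emph{faulty} for $c$ if it meets $E(c)$, for a block of $P$, or $E(c)+c$, for a block of $T$. One prefix query tests this. If $|E(c)|\le e$, then at most $2e$ blocks are faulty. If $c\in\spn{B_L}$ has rank $L$, then more than $M/2=8e$ blocks are faulty. Indeed, by (L1) the faulty blocks account for all of $E(c)$, and each accounts for elements of at most two $L$-blocks of $P$.

We sample the blocks at rate $\min\{1,\Theta(\log n)/e\}$, which leaves $\tO(1)$ of them. From the sample, we estimate the number of faulty blocks for each $c\in\mathcal C$, and remove $c$ if the estimate exceeds $4e$. W.h.p., this removes no shift with $|E(c)|\le e$, and it removes every candidate of rank $L$ in $\spn{B_L}$.

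\emph{Number of phases.} Imagine one more draw. Among the $r^2$ draws, some $r$ have the same rank. One of these lies in the span of the others. This is clear if two of them are equal. Otherwise, take an element of the set $A$ from Lemma~\ref{lem:relation} that is neither its minimum nor its maximum. By symmetry, with probability at least $1/r^2$ the additional draw lies in the span of the other draws of its rank, and in that case the phase removes it. So a phase removes an $\Omega(1/r^2)$ fraction of $\mathcal C$ in expectation, and w.h.p.\ $\cO(r^2\log n)$ phases suffice.
\end{proof}

\subsection{Evaluating the Distances}

We represent a function on the integers by its \emph{steps}, the maximal intervals on which it is constant.

\begin{lemma}\label{lem:f}
Given a ladder with $\tO(d)$ elements and the letters at its positions, we can compute $\min\{f,K\}$ in $\tO(dK)$ time.
\end{lemma}
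\begin{proof}
Let $X:=X_1\setminus W_P$ and $Y:=Y_2\cup W_T$. If $|X|<2K$, we enumerate $X\times Y$. Otherwise, Fact~\ref{fact:vote}, applied to any $2K$ elements of $X$, gives at most $2|Y|$ candidates that include all $c$ with $f(c)<K$.

Pick a $(|X|+|Y|)$-prime $p$, and build strings $\hat P$ and $\hat T$ of lengths $p$ and $2p$. Set $\hat P[i]:=P[x]$ if $x$ is the only element of $X$ congruent to $i$ modulo $p$, and $\hat P[i]:=\wild$ otherwise. Set $\hat T[i]:=T[y]$ if $y$ is the only element of $Y$ congruent to $i$. If there are several, use $\wild$, and if there is none, use a new solid letter.

Each mismatch of $\hat P$ at shift $c\bmod p$ identifies an element of $X$ that is not covered at $c$. Conversely, an uncovered $x$ causes a mismatch unless $x$ is congruent to another element of $X$, or $x+c$ is congruent to an element of $Y\setminus\{x+c\}$. This has probability at most $0.1$.

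The algorithm of Clifford, Efremenko, Porat, and Rothschild~\cite{CEPR} lists all $k$-mismatch occurrences of $\hat P$ in $\hat T$, with their mismatch positions, in $\tO(pK)$ time. We run it for $\cO(\log n)$ primes. If $c\bmod p$ is not reported for some prime, then $f(c)\ge K$. Otherwise, w.h.p.\ we have found all elements that are not covered at $c$.
\end{proof}

To compute $g$, we study a one-sided version of it. For sets $Y$ and $Z$ of integers, let
\[g_{Y,Z}(c):=|\{y\in Y:y>c\text{ and }y-c\notin Z\}|.\]
A \emph{dyadic interval} is a $2^j$-block with $j\ge1$. For sets $Y,C$ of non-negative integers and a dyadic interval $J$, let $C^J$ be the part of $C$ in the left half of $J$, and $Y^J$ the part of $Y$ in the right half. The products $Y^J\times C^J$ partition the set of pairs $(y,c)$ with $y>c$. Put
\[\cost(Y,C):=\sum_J|Y^J-C^J|.\]
By Fact~\ref{fact:partial}, we can evaluate $g_{Y,Z}$ on $C$ in $\tO(|Y|+|Z|+|C|+\cost(Y,C))$ time. The next lemma extends the argument of Bringmann and Nakos~\cite{BN}, which rests on an inequality of Ruzsa, so that it tolerates $K$ exceptions per shift.

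\begin{lemma}\label{lem:cost}
If $g_{Y,Z}(c)\le K$ for all $c\in C$, then $\cost(Y,C)=\tO(K|C|+|Z|^{4/3})$.
\end{lemma}
\begin{proof}
At the price of a factor $\cO(\log^3n)$, consider only intervals $J$ of one length with $|Y^J|\in[\alpha\dd2\alpha)$ and $|C^J|\in[\beta\dd2\beta)$, for fixed $\alpha,\beta\ge1$. These intervals are disjoint. If $\alpha<4K$, they contribute at most $8K|C|$, so assume $\alpha\ge4K$. Define the \emph{excess} of $J$ as $|Y^J-C^J|-2K|C^J|$. It is at most $|Z|$. We claim that among any $3N$ of the intervals, one has excess $\cO((|Z|/N)^{3/2})$. The lemma follows, since the excesses then sum to
\[\cO\Big(\sum_{N\ge1}\min\{|Z|,(|Z|/N)^{3/2}\}\Big)=\cO(|Z|^{4/3}).\]

Choose $J_1$, $J_2$, and $J_3$ independently and uniformly from the leftmost, middle, and rightmost $N$ intervals. For $i<j$, let $Z_{ij}:=Z\cap(J_j-J_i)$. For fixed $J_i$, an integer lies in $J_j-J_i$ for at most two choices of $J_j$. So $Z_{ij}$ has expected size at most $2|Z|/N$. Fix a choice for which the three sizes sum to at most $6|Z|/N$. Their product is then at most $(2|Z|/N)^3$.

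At most $2K$ elements $y\in Y^{J_2}$ satisfy $y-c'\notin Z$ for more than half of the elements $c'\in C^{J_1}$. They produce at most $2K|C^{J_2}|$ elements of $Y^{J_2}-C^{J_2}$. For any other element of this set, fix a representation $y-c$. There are at least $\beta/2$ elements $c'\in C^{J_1}$ with $y-c'\in Z$. For each of them, at least $\alpha-2K\ge\alpha/2$ elements $y'\in Y^{J_3}$ satisfy $y'-c'\in Z$ and $y'-c\in Z$. This gives at least $\alpha\beta/4$ different triples
\[(y-c',\ y'-c',\ y'-c)\in Z_{12}\times Z_{13}\times Z_{23},\]
and each of them determines $y-c=(y-c')-(y'-c')+(y'-c)$. The excess of $J_2$ is thus at most $4(2|Z|/N)^3/(\alpha\beta)$. It is also at most $4\alpha\beta$, and hence at most $4(2|Z|/N)^{3/2}$.
\end{proof}

\begin{lemma}\label{lem:g}
Let $L$ be a power of two and $\Gamma\ge\max\{1,\blk Z\}$. We can compute $\min\{g_{Y,Z},K\}$ in $\tO(|Y|+L\Gamma(K+\Gamma^{1/3}))$ time.
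\end{lemma}
\begin{proof}
Note that $|Z|\le L\Gamma$. If $|Y|<2K$, we enumerate $Y\times Z$. Otherwise, let $V$ consist of the $2K$ largest elements of $Y$. For $c\ge\min V$ only $V$ matters, and we enumerate $V\times Z$. Any $c<\min V$ with $g_{Y,Z}(c)<K$ lies in
\[C:=\{c:|(V-c)\cap Z|\ge K\},\]
which we compute using Fact~\ref{fact:vote}. It remains to evaluate $\min\{g_{Y,Z},K\}$ on $C$. Translate $Y$ and $C$ by a multiple of $L$ so that both are non-negative.

We proceed from coarse to fine scales, as in~\cite{BN}. Let
\[Y_j:=\{\floor{y/2^j}:y\in Y\},\qquad Z_j:=\{\floor{z/2^j},\ceil{z/2^j}:z\in Z\},\qquad g_j:=g_{Y_j,Z_j}.\]
Further, let $\bar C_j:=\{\floor{c/2^j}:c\in C\}$ and $C_j:=\{c\in\bar C_j:g_j(c)<K\}$. If $y-c\in Z_j$, then $\floor{y/2}-\floor{c/2}\in Z_{j+1}$. Also, $\floor{y/2}>\floor{c/2}$ implies $y>c$. Therefore
\begin{equation}\label{eq:mono}
g_{j+1}(\floor{c/2})\le g_j(c).
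\end{equation}
Suppose that $2^i\ge L$. Then $|Z_i|\le2\Gamma$. For each $c\in\bar C_i$, at least $K$ elements $y\in V$ satisfy $\floor{y/2^i}-c\in Z_i$. Double counting gives $|\bar C_i|\le4\Gamma$.

We compute the sets $C_j$ for decreasing $j$, starting from a value $j=\cO(\log n)$ with $Y_j,\bar C_j\subseteq\{0\}$. By~\eqref{eq:mono}, $C_j$ is contained in $C':=\{c\in\bar C_j:\floor{c/2}\in C_{j+1}\}$, so it suffices to evaluate $g_j$ on $C'$. The step $j=0$ gives the answer.

To bound $\cost(Y_j,C')$, let $i:=\max\{j+1,\log_2L\}$ and $w:=2^{i-j}\le2L$. By~\eqref{eq:mono}, $\floor{c/w}\in C_i$ for all $c\in C'$. An interval $J$ with $|J|\le w$ contributes at most $|J|$, and only if it lies in one of the at most $|C_i|$ $w$-blocks that meet $C'$. If $|J|>w$, both halves of $J$ are unions of $w$-blocks. As $y-c$ is within distance less than $w$ of $w(\floor{y/w}-\floor{c/w})$, these longer intervals contribute at most $2w\cdot\cost(Y_i,C_i)$ in total. By Lemma~\ref{lem:cost}, applied to $Y_i$, $Z_i$, and $C_i$,
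\[\cost(Y_j,C')=\tO\big(w|C_i|+w(K|C_i|+|Z_i|^{4/3})\big)=\tO(L\Gamma(K+\Gamma^{1/3})).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pillar}}

\paragraph{The combinatorial part.}
We show that $\cO(d+K\gamma)=\cO(D+k(G+k))$ progressions suffice. Every occurrence $c$ has $|E(c)|\le d$. There are only $\cO(d)$ occurrences if $d>m/128$. By Lemma~\ref{lem:sample}, the same holds if Fact~\ref{fact:analyze} with $e=d$ returns (a) or (b).

In case (c), let $q:=|Q|$. We replace $T$ by the fragment given by Fact~\ref{fact:relevant} with parameter $8d$, and consider only shifts divisible by $q$. The string $Q$ is solid, as otherwise $P$ would have more than $120d$ wildcards. Let $A_P$ and $A_T$ be the sets of positions where $P$ and $T$ differ from $Q^\infty$. Both have size $\cO(d)$. Put $X:=A_P\setminus W_P$ and $Y:=A_T\setminus W_T$. At shift $c$, each $x\in X$ with $x+c\notin A_T$ causes a mismatch, and so does each $y\in Y\cap[c\dd c+m)$ with $y-c\notin A_P$.

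If $|X|\ge2K$, then Fact~\ref{fact:vote} bounds the number of occurrences by $\cO(d)$. So assume $|X|<2K$. Every window $[c\dd c+m)$ contains position $m-1$. A window with at least $2K$ elements of $Y\cap[0\dd m)$ thus contains the $2K$ largest of them. By Fact~\ref{fact:vote}, only $\cO(d)$ such windows are occurrences. The same holds for windows with at least $2K$ elements of $Y\setminus[0\dd m)$.

The remaining shifts are the multiples of $q$ in an interval, and their windows meet $Y$ only within a fixed set $Y'\subseteq Y$ of size at most $4K$. For these shifts, $h(c)$ is the sum of the following $\cO(K)$ indicators:
\begin{itemize}[nosep]
\item for $x\in X$, that $x+c$ is neither in $W_T$ nor an element of $Y'$ carrying the letter $P[x]$;
\item for $y\in Y'$, that $y-c\in[0\dd m)\setminus(W_P\cup X)$.
\end{itemize}
Each indicator has $\cO(\gamma)$ steps as a function of $c$, so the sum has $\cO(K\gamma)$ steps. Each step contributes at most one progression with difference $q$.\qed

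\paragraph{The algorithmic part.}
We split the input into $\tO(1)$ instances with $s\le m/(2000r^3)$. Let $L$ be the power of two with $d/\gamma\le L<2d/\gamma$. For each instance, we first find $\tO(1)$ pairs $(B,C)$ as in Lemma~\ref{lem:bases}, such that the sets $C$ contain all occurrences and
\begin{equation}\label{eq:blocks}
\blk{E(b)}=\tO(\gamma),\quad\text{and hence}\quad|E(b)|=\tO(d),\qquad\text{for all }b\in B.
\end{equation}
If $L>m/2$, we take $[0\dd s]$ with its binary basis. Otherwise, let $P^*$ and $T^*$ be the strings whose letters are the consecutive length-$L$ substrings of $P$ and $T$; for example, $P^*[x]=P[x\dd x+L)$. They form a narrow instance with the same shifts. Prefix, suffix, and occurrence queries on them reduce to the same queries on fragments of $P$ and $T$ that are $L-1$ letters longer. To read a letter, we assign it an integer name using a search tree of the letters read so far. This takes $\cO(\log n)$ \pillar time.

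At shift $c$, the strings $P^*$ and $T^*$ differ at the positions
\[E^*(c)=(E(c)-[0\dd L))\cap[0\dd m-L].\]
For an occurrence $c$, the set $E(c)$ is covered by at most $\gamma$ intervals of total length at most $d$. So $|E^*(c)|\le d+\gamma L\le3d$. Conversely, for any shift $b$, picking one element from every second block that meets $E(b)$ shows that $|E^*(b)|\ge L\blk{E(b)}/2-2L$. Lemma~\ref{lem:bases}, applied to $P^*$ and $T^*$ with $e=3d$, therefore yields pairs that satisfy~\eqref{eq:blocks}.

For each pair $(B,C)$ and each half $I=[i_0\dd i_1)$, we compute a ladder using Lemma~\ref{lem:ladder} and read the letters at its $\tO(d)$ positions. We have now used $\tO(d)$ \pillar operations, and we need no more.

Lemma~\ref{lem:f} gives $\min\{f,K\}$. For $g$, let $Z:=(X_1\cup W_P)\cap I$. By Lemma~\ref{lem:ladder} and~\eqref{eq:blocks}, and since $\blk{W_P}\le D/L+2G$, we have $\blk Z=\tO(\gamma)$. As $0\le c\le s<|I|$, the condition $y-c\in I\setminus Z$ is equivalent to
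\begin{align*}
y-i_0+1>c\quad&\text{and}\quad(y-i_0+1)-c\notin Z-i_0+1&&\text{if }y<i_1,\\
i_1-y>-c\quad&\text{and}\quad(i_1-y)-(-c)\notin i_1-Z&&\text{if }y\ge i_1.
\end{align*}
Two calls to Lemma~\ref{lem:g} thus give $\min\{g,K\}$, in time
\[\tO(d(K+\gamma^{1/3}))=\tO((D+k)(G^{1/3}+k)).\]
By Lemma~\ref{lem:formula}, a shift $c\in C$ is an occurrence exactly when the four capped values, two for each half, sum to at most $k$. We intersect $C$ with the steps on which this holds. This yields all occurrences, as single shifts or as progressions.

It remains to bring the output into the form given by the combinatorial part, whose difference $q$ we obtain from Fact~\ref{fact:analyze}. If there are $\tO(dK)$ occurrences, we list them and merge them into maximal progressions with difference $q$. There can be more only if case (c) arises both in the combinatorial part and in Lemma~\ref{lem:bases}. In that case, our progressions have a common difference $q^*$, because $P^*$ is the same in all instances. All occurrences are congruent modulo $q$, and those in one instance are congruent modulo $q^*$. If $q^*<q$, all our progressions are single shifts, and we merge them. If $q^*=q$, we merge the progressions directly. If $q^*>q$, a progression of occurrences with difference $q$ has at most one term per instance, so there are only $\tO(dK)$ occurrences.\qed

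\section{Lower Bounds}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $1\le G\le D$ and $k\ge0$. Consider patterns with at most $D$ wildcards in at most $G$ groups, and solid texts of length at most $3m/2$.
\begin{enumerate}[(a),nosep]
\item Representing the $k$-mismatch occurrences may require $\Omega(D+k(G+k))$ arithmetic progressions with a common difference.
\item Any algorithm that finds them with probability at least $2/3$ performs $\Omega((D+k)/\log n)$ \pillar operations in the worst case.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N:=D+k$, $P:=\mathtt 1\,\wild^D\,\mathtt 2^k\,\mathtt 0^{2N}$, and $T:=U\,\mathtt 0^{m-1}$ for a string $U\in\{\mathtt 0,\mathtt 1\}^N$. The shifts are $[0\dd N)$. We have $h(c)=k$ if $U[c]=\mathtt 1$, and $h(c)=k+1$ otherwise. So each of the $2^N$ subsets of $[0\dd N)$ is the answer for some text. A \pillar operation returns $\cO(\log n)$ bits, which proves (b).

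A union of $j$ progressions with a common difference is determined by the difference and by the sets of first and last terms of its maximal progressions. There are thus at most $N(\sum_{i\le j}\binom Ni)^2$ such unions. This is less than $2^N$ if $j\le N/100$ and $N$ is large, so $\Omega(D)$ progressions may be needed. Finally, the construction of~\cite[Theorem 5.1]{BCS}, used with $G$ wildcards, needs $\Omega((G+k)(k+1))$ progressions. The larger of the two bounds gives (a).
\end{proof}

\paragraph{The runtime of Theorem~\ref{thm:standard}.}
Let the parameters be polynomially related. Under the BMM hypothesis, no combinatorial algorithm solves the $k$-mismatch problem for solid strings with $\sqrt m\le k\le m$ in $\cO((kn/\sqrt m)^{1-\varepsilon})$ time~\cite{GU}. This accounts for the term $k\sqrt m\cdot n/m$, which is at most $n$ when $k<\sqrt m$.

The term $D\sqrt k\cdot n/m$ matters only if $D$ is much larger than $k$, and we may assume $D\le m/2$. Take a solid pattern $P'$ of length $\Theta(k)$, with $|P'|\le D/2$, and a solid text $T'$ of length $n'=\Theta(Dn/m)$. Set $P:=P'\,\wild^D\,\mathtt 0^{m-D-|P'|}$. Cover $T'$ with $\cO(n/m)$ fragments of length $D$, so that each length-$|P'|$ fragment lies in one of them. Append $\mathtt 0^m$ to each and concatenate the results to obtain $T$. Whenever $P'$ lies inside one of these fragments, the rest of $P$ causes no mismatch. Solving $(P,T)$ therefore solves $(P',T')$, for which the lower bound of~\cite{GU} is $(n'\sqrt k)^{1-o(1)}=(D\sqrt k\cdot n/m)^{1-o(1)}$. The reduction applies to all algorithms, so a polynomial improvement of Theorem~\ref{thm:standard} by any method would also speed up the $k$-mismatch problem for solid strings.

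\paragraph{The runtime of Theorem~\ref{thm:pillar}.}
For $G=\Theta(D)$ and $k\ge D^{1/3}$, the time bound matches the output size given by Theorem~\ref{thm:lb}(a), up to polylogarithmic factors. For $k=0$ and $G=D$, it is $\tO(D^{4/3})$, and we do not know whether $\tO(D)$ is possible.

The obstacle is the following problem: given $A,B,Z\subseteq[0\dd u]$ of total size $N$, decide whether $(A+B)\cap[0\dd u]\subseteq Z$. The fastest method we know of takes $\tO(N^{4/3})$ time~\cite{BN}. Let $m:=2u+2$. Let $P$ be $\mathtt 0^m$ with wildcards at the positions $m-1-u+Z$, and let $T$ be $\mathtt 0^{m+u}$ with ones at the positions $m-1+A$. Then $u-b$ is an exact occurrence if and only if $(A+b)\cap[0\dd u]\subseteq Z$. Both strings have straight-line programs of size $\tO(N)$, so \pillar operations take $\tO(1)$ time after $\tO(N)$ preprocessing~\cite{CKW}. Any exponent below $4/3$ in Theorem~\ref{thm:pillar} would thus carry over to this problem.

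\appendix

\section{Omitted Proof from Section~\ref{sec:prel}}\label{app:partial}

\begin{proof}[Proof of Fact~\ref{fact:partial}]
Compute $V:=X+C$ in $\tO(|V|)$ time by sparse convolution~\cite{CH}, and then compute $V\cap Y$. In one round, pick a $|V|$-prime $p$. Let $Y'$ consist of the unprocessed elements of $V\cap Y$ that are not congruent modulo $p$ to any other element of $V$. For $x\in X$, $c\in C$, and $y\in Y'$, the congruence $x+c\equiv y$ implies $x+c=y$. One cyclic convolution of length $p$ thus gives $|(X+c)\cap Y'|$ for all $c\in C$. We add these values to the answers and mark $Y'$ as processed. A round processes each remaining element with probability at least $0.9$, so w.h.p.\ $\cO(\log n)$ rounds suffice.
\end{proof}

\section{Consequences in Other Settings}\label{app:settings}

The reductions in~\cite[Appendix C]{BCS} use the \pillar algorithm as a black box, so Theorem~\ref{thm:pillar} can be substituted for it. Let the text be solid and of any length $n\ge m$, and put $\tau:=(D+k)(G^{1/3}+k)$, where $D+k\ge 1$. The following bounds hold w.h.p.
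\begin{itemize}
\item \emph{Standard setting.} The $k$-mismatch occurrences can be computed in $\cO(n)+\tO(\tau\cdot n/m)$ time.
\item \emph{Fully compressed setting.} If $P$ and $T$ are given as straight-line programs of sizes $g_P$ and $g_T$, the occurrences can be counted in $\tO(g_P+g_T\cdot\tau)$ time.
\item \emph{Dynamic setting.} For strings maintained under concatenations and splits, a representation of the occurrences can be computed in $\tO(\tau\cdot n/m)$ time. Here the hidden factors are polylogarithmic in the total length of the maintained strings.
\end{itemize}

\end{document}
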